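# Gaussian fluctuations in random field Ising models at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quenched central limit theorem for linear statistics $\langle q,\sigma\rangle$ of a quadratic interaction model in a random field, with no high-temperature assumption. The coupling matrix may have any fixed number of large eigenvalues of either sign, $q$ may be any delocalized vector, and nothing is assumed about the optimizers of the Mean-Field problem. A smooth random field of strength $n^{-1/4+\eta}$ suffices, and the exponent $1/4$ is sharp. The result covers all dense models, inhomogeneous random graphs with degrees much larger than $\log n$, and expanders of large bounded degree, including their critical points. For dense models, Mean-Field theory gives the correct centering and variance at every temperature. The main tool is a Laplace approximation for randomly tilted potentials that needs no non-degeneracy hypothesis.

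## 1. Introduction

Let $\sigma\in[-1,1]^n$ have the law

$$
\frac{d\mathbb P_c}{d\prod_i\mu_i}(\sigma)\propto\exp\Big(\frac12\sigma^\top A_n\sigma+c^\top\sigma\Big).\tag{1.1}
$$

Here $A_n$ is symmetric with zero diagonal and includes the inverse temperature. Each $\mu_i$ is a probability measure on $[-1,1]$ whose support contains $\pm1$. We study the thermal fluctuations, given a random field $c$, of

$$
T_n:=q^\top\sigma,\qquad\text{where $q$ is deterministic, }\ \|q\|=1,\quad\|q\|_\infty\to0 .\tag{1.2}
$$

**Example 1.1 (Random field Ising model).** In the RFIM, the $\mu_i$ are equal, the $c_i$ are i.i.d., and $A_n$ is typically a scaled adjacency matrix.

Lee, Deb and Mukherjee [14] proved a CLT for $T_n$ when the $\ell_4$ operator norm of $A_n$ is below one, $A_n$ is strongly Mean-Field, and $q$ is an approximate eigenvector. They asked whether the eigenvector condition can be removed, and whether one can leave the high-temperature regime altogether.

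For deterministic fields the second question has no general positive answer. The Curie–Weiss model already has a quartic limit law at criticality and a bimodal one at low temperature [9]. Other dense models have critical points of higher order, or a continuum of optimizers [6]. We show that a random field removes all of these obstructions at once.

### 1.1 Main contributions

(a) Theorem 2.1 is a quenched CLT at all temperatures, for every $q$ as in (1.2). Theorem 2.2 identifies the centering and the variance through the Mean-Field optimizer, whose uniqueness and non-degeneracy are conclusions of the theorem. Proposition 2.3 shows that the required field strength has the best possible exponent.

(b) Corollary 2.4 applies these results to the RFIM on dense and sparse graphs. The degrees can be far below the $\sqrt n$ required in [14], and can even be bounded.

Earlier limit theorems outside high temperature start from a description of the optimizers. For the RFIM on the complete graph, Amaro de Matos and Perez [2] showed that sample-to-sample fluctuations dominate thermal ones at criticality. For a constant field, see [7] on approximately regular graphs and [12] on Erdős–Rényi graphs. The recent CLTs for general linear statistics in [4, 10] are high-temperature results. That disorder rounds first-order transitions goes back to Aizenman and Wehr [1]. Our theorem shows a rounding at the finer scale of the fluctuations.

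### 1.2 Notation

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $\ell_2$ and $\ell_\infty$ norms and the induced operator norms. In fixed dimension we write $|x|$ for the Euclidean norm and $|x|_S^2=x^\top Sx$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$, and $n$ is always large. The Kolmogorov–Smirnov, total variation and 2-Wasserstein distances are $d_{KS}$, $d_{TV}$ and $d_2$. Expectation under $\mathbb P_c$ is $\langle\cdot\rangle$, while $o_P$ and $O_P$ refer to the field.

Let $\psi_i(t)=\log\int e^{tz}\,d\mu_i(z)$, and let $I_i$ be its Legendre transform. As in [14], set

$$
\alpha_n:=\max_i\sum_jA_n(i,j)^2,\qquad\upsilon_n:=\sum_iq_i^2\psi_i''(c_i).
$$

## 2. Limit theory at all temperatures

### 2.1 Assumptions and Mean-Field approximation

Fix $\eta\in(0,1/4)$ and $K\ge1$. Put $\gamma:=\eta/80$, and define $\rho>0$ by $(K+1)(3\rho)^\gamma=1/2$.

**Assumption 2.1 (Outliers and bulk).** For some fixed $k$,

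$$
A_n=B+VV^\top-UU^\top,\qquad\|B\|\le\rho,\qquad\|B\|_\infty\le K,
$$

where $V,U\in\mathbb R^{n\times k}$ have operator norms $O(1)$ and entries $O(n^{-1/2+\gamma})$.

The constant $\rho$ does not depend on $k$ or on the sizes of $V$ and $U$, so the outlying eigenvalues are unrestricted. Every matrix with entries $O(1/n)$ satisfies the assumption for some $K$ (Section 4).

**Assumption 2.2 (Smooth random field).** For some $\epsilon=\epsilon_n\in[n^{-1/4+\eta},1]$,

$$
d_{TV}(c,c+\xi)\lesssim\|\xi\|/\epsilon\qquad\text{for all }\xi\in\mathbb R^n .
$$

This holds if $c_i=h_i+\epsilon g_i$, where the $h_i$ are arbitrary constants and the $g_i$ are i.i.d. with finite Fisher information, for instance Gaussian.

The Mean-Field functional is

$$
F_c(z):=\frac12z^\top A_nz+c^\top z-\sum_iI_i(z_i),\qquad z\in[-1,1]^n .
$$

Under our assumptions it need not be concave.

### 2.2 Central limit theorems

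Let $\chi_n:=\langle T_n^2\rangle-\langle T_n\rangle^2$. This variance is random and may diverge.

**Theorem 2.1.** *Suppose that Assumptions 2.1 and 2.2 hold.*

*(a) We have*

$$
d_2\big(T_n-\langle T_n\rangle,\ \mathrm N(0,\chi_n)\mid c\big)=o_P\big(\sqrt{1+\chi_n}\big).
$$

*(b) If also $\|A_n\|_\infty\lesssim1$ and $1/\upsilon_n=O_P(1)$, then $1/\chi_n=O_P(1)$ and*

$$
d_{KS}\Big(\frac{T_n-\langle T_n\rangle}{\sqrt{\chi_n}},\ \mathrm N(0,1)\ \Big|\ c\Big)\xrightarrow{P}0 .\tag{2.1}
$$

The extra conditions in (b) are used only to keep the variance away from zero. The next result makes the centering and the variance explicit.

**Theorem 2.2.** *Suppose that Assumptions 2.1 and 2.2 hold and that $\alpha_n\lesssim\epsilon^{1/2}n^{-3/4-\eta}$. With probability tending to one, $F_c$ has a unique global maximizer $u$, and the matrix $H_n:=\mathrm{Diag}(I_i''(u_i))-A_n$ is positive definite. With $\chi_n^{\rm MF}:=q^\top H_n^{-1}q$,*

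$$
d_2\big(q^\top(\sigma-u),\ \mathrm N(0,\chi_n^{\rm MF})\mid c\big)=o_P\Big(\sqrt{1+\chi_n^{\rm MF}}\Big).
$$

*Under the conditions of Theorem 2.1(b), $\chi_n^{\rm MF}/\chi_n\to1$ in probability, and (2.1) holds with $q^\top u$ and $\chi_n^{\rm MF}$ in place of $\langle T_n\rangle$ and $\chi_n$.*

The condition on $\alpha_n$ is automatic when the entries of $A_n$ are $O(1/n)$.

**Proposition 2.3 (Sharpness).** *Let the $\mu_i$ be Rademacher, $A_n=(\mathbf{11}^\top-\mathbf I)/n$ and $q=n^{-1/2}\mathbf 1$. Let $c_i=an^{-1/4}g_i$, with $a\ge0$ fixed and $g_i$ i.i.d. standard Gaussian. Then $d_2(n^{-1/4}T_n,\pi_n\mid c)\to0$ in probability, where*

$$
\pi_n(dw)\propto\exp\big(aG_nw-a^2w^2/2-w^4/12\big)\,dw,\qquad G_n:=n^{-1/2}\textstyle\sum_ig_i .
$$

*In particular, (2.1) fails for every $a$.*

### 2.3 Proof overview and main challenges

We first represent $\mathbb P_c$ as a mixture indexed by $x\in\mathbb R^k$. Following Koehler, Lee and Risteski [13], we use a Hubbard–Stratonovich transform for $V$ and a recentering tilt for $U$. The mixing density is essentially $e^{-W(x)}$, and given $x$, the statistic $T_n$ is nearly Gaussian with some mean $m(x)$.

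To show that $W$ and $m$ are smooth, we use the log-concave representation of the bulk due to Bauerschmidt and Bodineau [3] and differentiate its Langevin dynamics pathwise. Montanari and Ren [15] use such dynamics, under similar norm conditions, to study the free energy.

By Assumption 2.2, we may add a small random linear tilt to $W$ at no cost. A convexity argument in the spirit of [1, 17] then localizes the minimizer. For a fixed semi-algebraic function, almost every tilt is known to give non-degenerate minimizers [8]. This does not suffice here, for two reasons. The potential depends on $n$ and its Hessian can have eigenvalues on many scales. Also, near a curved manifold of almost-minimizers, $e^{-W}$ need not be close to any Gaussian density.

We therefore approximate $W$ by a polynomial and use the fact that a semi-algebraic function of the tilt is nearly constant on most small balls. We split the coordinates into *stiff* and *soft* ones and minimize over the stiff ones. At a typical tilt, the reduced potential is self-concordant in the sense of [16], with a vanishing constant. This gives a Gaussian approximation in curved coordinates, in which $m$ is also shown to be nearly linear.

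### 2.4 Random field Ising models

**Corollary 2.4.** *Let $\mu_i=\mu$, and let the $c_i$ be i.i.d. from a fixed law with finite Fisher information. Fix $\Theta<\infty$ and let $|\theta|\le\Theta$, where $\theta$ may depend on $n$. Then (2.1) holds in each of the following cases. Random graphs are independent of $c$, and we condition on them.*

*(a) (Dense models.) $\max_{i,j}|A_n(i,j)|\lesssim1/n$.*

*(b) (Inhomogeneous random graphs.) $A_n=\theta G/(np_n)$, where the edges of $G$ are independent with arbitrary probabilities at most $p_n$, and $np_n\gg\log n$.*

*(c) (Expanders.) $A_n=\theta G/d$, where $G$ is $d$-regular and $\|G/d-\mathbf{11}^\top/n\|\le\rho_\Theta$, for a constant $\rho_\Theta>0$ depending only on $\Theta$.*

*Theorem 2.2 applies in case (a), and in cases (b) and (c) when $np_n$ or $d$ is at least $n^{3/4+\eta'}$ for some $\eta'>0$.*

Case (a) includes block models, bounded signed kernels, and Hopfield models with finitely many bounded patterns, at every temperature. By Friedman's theorem [11], case (c) includes random $d$-regular graphs for every fixed $d\ge d_0(\Theta)$.

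### 2.5 Discussion

Several questions remain. We give no Berry–Esseen rate, and fields with a discrete law are not covered. Neither is the window between $n^{-1/4}$ and $n^{-1/4+\eta}$. Assumption 2.1 also does not contain every high-temperature matrix treated in [14].

Some bound on $k$ should be necessary. Heuristically, among $n^{1/3}$ disjoint low-temperature Curie–Weiss blocks, the field leaves a bounded number of blocks undecided between their two phases. We do not know how fast $k$ may grow.

**Organization of proofs.** Section 3 derives the theorems from two lemmas, and Section 4 treats the examples. The two lemmas are proved in Section 5, using a semi-algebraic estimate proved in the Appendix.

## 3. Proof of main results

Throughout, set

$$
M:=n^{\eta/20}=n^{4\gamma},\quad\delta:=Mn^{-1/2},\quad\ell:=M^2n^{1/4}\epsilon^{-1/2},\quad s_0:=\epsilon/M,\quad s:=M^8n^{-1/4}.
$$

Then $s\le s_0$, $\ell\le n^{3/8}$ and $\delta\ell\to0$.

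Let $\nu_h$ be the measure (1.1) with matrix $B$ and field $h$, and let $\mathcal L^0(h)$ be its log-partition function. Its Mean-Field counterpart is

$$
\mathcal L^{\rm MF}(h):=\max_z\Big\{\frac12z^\top Bz+h^\top z-\sum_iI_i(z_i)\Big\}.
$$

**Lemma 3.1 (Smoothness of the bulk).** *Let $\mathcal L$ be $\mathcal L^0$ or $\mathcal L^{\rm MF}$. Then $\mathcal L$ is smooth and, uniformly in $h\in\mathbb R^n$:*

*(a) $\|\nabla\mathcal L\|_\infty\le1$ and $0\preceq\nabla^2\mathcal L\preceq2\mathbf I$;*

*(b) $|D^3\mathcal L[v,w,w']|\lesssim\|v\|_\infty^{1-\gamma}\|v\|^\gamma\|w\|\|w'\|$;*

*(c) $|D^{j+1}\mathcal L[w,v_1,\dots,v_j]|\lesssim_j\sqrt n\,\|w\|\prod_{i\le j}(n^\gamma\|v_i\|_\infty)$ for $j\ge1$;*

*(d) $\|\nabla\mathcal L^0-\nabla\mathcal L^{\rm MF}\|\lesssim\sqrt n\,\alpha_n+n^{-1/2+2\gamma}$.*

**Lemma 3.2 (Laplace approximation after a random tilt).** *Let $W$, $m$ and $\mathfrak a>0$ be functions on $\mathbb R^k$, with $W,m$ smooth and $\mathfrak a$ measurable. Suppose that for all $x,x'$ and $j\ge1$,*

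$$
|\nabla W(x)-x|\lesssim\sqrt n,\qquad\|D^{j+1}W(x)\|+\|D^jm(x)\|\lesssim_j\delta^{j-1},\tag{3.1}
$$

$$
|\log\mathfrak a(x)-\log\mathfrak a(x')|\le\beta_n\big(1+|x-x'|/\ell\big),\qquad\beta_n\to0 .\tag{3.2}
$$

*Let $y=y_0+y_1$, with $y_0$ and $y_1$ independent and uniform on $[-s_0,s_0]^k$ and $[-s,s]^k$. With probability $1-O(1/M)$, the following hold. The function $W(x)-y\cdot x$ has a unique minimizer $x_*$, and $\nabla^2W(x_*)\succ0$. Moreover, if $X$ has density proportional to $\mathfrak a(x)e^{-W(x)+y\cdot x}$, then*

$$
\mathbb E|X-x_*|\lesssim\ell,\qquad d_2\big(m(X)-m(x_*),\mathrm N(0,v)\big)=o(\sqrt{1+v}),
$$

*where $v:=\nabla m(x_*)^\top\nabla^2W(x_*)^{-1}\nabla m(x_*)$. All bounds depend only on $k$, $\eta$, $\beta_n$ and the constants in (3.1).*

**Proof of Theorems 2.1 and 2.2.** Take $\mathcal L=\mathcal L^0$ for Theorem 2.1 and $\mathcal L=\mathcal L^{\rm MF}$ for Theorem 2.2. In Steps 1–4 the vector $c$ is fixed, all estimates are uniform in $c$, and $\sigma\sim\mathbb P_{c+Vy}$ with $y$ as in Lemma 3.2.

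*Step 1: The effective potential.* For $x\in\mathbb R^k$, let $a(x)$ minimize the strongly convex function $a\mapsto\mathcal L(c+Vx+Ua)+|a|^2/2$. Put

$$
h(x):=c+Vx+Ua(x),\qquad z(x):=\nabla\mathcal L(h(x)),\qquad\Sigma(x):=\nabla^2\mathcal L(h(x)),
$$

so that $a(x)=-U^\top z(x)$. Define

$$
W(x):=\tfrac12|x|^2-\tfrac12|a(x)|^2-\mathcal L(h(x)),\qquad m(x):=q^\top z(x).
$$

Then $\nabla W(x)=x-V^\top z(x)$.

Consider the map $(x,a)\mapsto\nabla\mathcal L(c+Vx+Ua)$ into $\ell_2$. Its first derivative is $O(1)$ by Lemma 3.1(a). For $j\ge2$, Lemma 3.1(c) bounds its $j$th derivative by a constant times $\sqrt n\,(n^{-1/2+2\gamma})^j\le\delta^{j-1}$. Since $\mathbf I+U^\top\Sigma U\succeq\mathbf I$, implicit differentiation gives $\|D^ja\|+\|D^jz\|\lesssim_j\delta^{j-1}$. This proves (3.1). It also shows that $h$ is $O(1)$-Lipschitz, and Lemma 3.1(b) gives

$$
\|\Sigma(x)-\Sigma(x')\|\lesssim\delta|x-x'|.\tag{3.3}
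$$

Given $\sigma$, draw $X\sim\mathrm N(V^\top\sigma+y,\mathbf I)$. The joint density of $(\sigma,X)$ is proportional to

$$
\exp\Big(\tfrac12\sigma^\top B\sigma+h(x)^\top\sigma-\tfrac12\big|U^\top(\sigma-z(x))\big|^2+\tfrac12|a(x)|^2-\tfrac12|x|^2+y\cdot x\Big).
$$

Hence, given $X=x$, the law of $\sigma$ is $\nu_{h(x)}$ reweighted by $\exp(-|U^\top(\sigma-z(x))|^2/2)$. The density of $X$ is proportional to $\mathfrak a(x)e^{-W(x)+y\cdot x}$, where

$$
\mathfrak a(x)=e^{(\mathcal L^0-\mathcal L)(h(x))}\,\mathfrak b(x),\qquad\mathfrak b(x):=\mathbb E_{\nu_{h(x)}}e^{-|U^\top(\sigma-z(x))|^2/2}.
$$

*Step 2: A conditional CLT.* Let $N$ be the $n\times(k+1)$ matrix $(q,U)$, whose entries are $o(1)$. By Lemma 3.1(b), and (d) when $\mathcal L=\mathcal L^{\rm MF}$,

$$
\log\mathbb E_{\nu_{h(x)}}e^{t^\top N^\top(\sigma-z(x))}=\tfrac12t^\top N^\top\Sigma(x)Nt+o(|t|+|t|^3),
$$

uniformly in $x$. The matrices $N^\top\Sigma N$ are bounded. Arguing along subsequences, $N^\top(\sigma-z(x))$ is therefore asymptotically Gaussian, with convergence of all moments, uniformly in $x$.

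The reweighting factor is a bounded continuous function of this vector. Thus, uniformly in $x$,

$$
\mathfrak b(x)=\det(\mathbf I+U^\top\Sigma(x)U)^{-1/2}+o(1),\qquad d_2\big(T_n-m(x),\mathrm N(0,\tau(x))\mid X=x\big)=o(1),\tag{3.4}
$$

where $\tau:=q^\top\Sigma q-q^\top\Sigma U(\mathbf I+U^\top\Sigma U)^{-1}U^\top\Sigma q$.

By (3.3) and (3.4), $\mathfrak b$ satisfies (3.2). In the setting of Theorem 2.2, the function $(\mathcal L^0-\mathcal L)(h(x))$ is $o(1/\ell)$-Lipschitz by Lemma 3.1(d), because $\sqrt n\,\alpha_n\ell\lesssim M^2n^{-\eta}$. So $\mathfrak a$ satisfies (3.2) in both cases.

*Step 3: Gaussian approximation.* Work on the event of Lemma 3.2. By (3.3), $\mathbb E|\tau(X)-\tau(x_*)|\lesssim\delta\ell\to0$. Together with (3.4), this couples $T_n-m(X)$, with $L^2$ error $o(1)$, to a $\mathrm N(0,\tau(x_*))$ variable independent of $X$. Consequently,

$$
d_2\big(T_n-m(x_*),\mathrm N(0,\tau(x_*)+v)\big)=o(\sqrt{1+v}).\tag{3.5}
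$$

The distance $d_2$ bounds the differences of means and of standard deviations. So (3.5) remains true with the exact mean and variance of $T_n$.

*Step 4: The Mean-Field formulas.* Let $\mathcal L=\mathcal L^{\rm MF}$. Then

$$
y\cdot x-W(x)=\tfrac12|y|^2+\max_z\Big\{F_{c+Vy}(z)-\tfrac12|x-y-V^\top z|^2\Big\}.
$$

Indeed, the expression in braces is strictly concave in $z$, since $I_i''\ge1>\rho$, and it is stationary at $z(x)$.

If $u$ maximizes $F_{c+Vy}$, then $y+V^\top u$ minimizes $W(x)-y\cdot x$ and hence equals $x_*$. So $u=z(x_*)$ is the unique maximizer, and $m(x_*)=q^\top u$.

At $x_*$ we have $\Sigma^{-1}=\mathrm{Diag}(I_i''(u_i))-B$. With $\Sigma_1:=(\Sigma^{-1}+UU^\top)^{-1}$, we get

$$
\tau=q^\top\Sigma_1q,\qquad\nabla m=V^\top\Sigma_1q,\qquad\nabla^2W=\mathbf I-V^\top\Sigma_1V,\qquad H_n=\Sigma_1^{-1}-VV^\top .
$$

Therefore $H_n\succ0$, and the Woodbury identity gives $\tau(x_*)+v=q^\top H_n^{-1}q$.

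*Step 5: Removing the tilt.* Let $\mathcal G_n\subset\mathbb R^n$ be the set of fields for which the claimed conclusion holds, with the deterministic $o(1)$ error found above. We have shown that, for every fixed $c$, the field $c+Vy$ lies outside $\mathcal G_n$ with probability $O(1/M)$.

Now let $c$ be random and independent of $y$. By Assumption 2.2, $d_{TV}(c,c+Vy)\lesssim s_0/\epsilon=1/M$. Hence $c\in\mathcal G_n$ with probability $1-O(1/M)$. This proves both statements about $d_2$.

*Step 6: The variance lower bound.* Let $\sigma\sim\mathbb P_c$. Put $b_i:=\psi_i'(c_i+(A_n\sigma)_i)$, which is the conditional mean of $\sigma_i$ given the other spins, and $Z:=\sum_iq_i(\sigma_i-b_i)$. Since $\psi_i''(t+t')\ge e^{-2|t'|}\psi_i''(t)$,

$$
\mathrm{Cov}(T_n,Z)=\sum_iq_i^2\big\langle\psi_i''(c_i+(A_n\sigma)_i)\big\rangle\ge e^{-2\|A_n\|_\infty}\upsilon_n .
$$

For $i\ne j$, setting $\sigma_i=0$ changes $b_j$ by at most $|A_n(i,j)|$. Therefore $|\langle(\sigma_i-b_i)(\sigma_j-b_j)\rangle|\le2|A_n(i,j)|$, and $\langle Z^2\rangle\le4+2\|A_n\|_\infty$. Cauchy–Schwarz gives $\chi_n\gtrsim\upsilon_n^2$.

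The remaining claims follow, since $d_{KS}\lesssim\sqrt{d_2}$ when one of the two laws is standard Gaussian. ∎

## 4. Proof of the examples

**Proof of Corollary 2.4.** If the Fisher information is $\mathcal I$, the score of $c$ in direction $\xi$ has variance $\mathcal I\|\xi\|^2$. Hence $d_{TV}(c,c+\xi)\le\frac12\sqrt{\mathcal I}\,\|\xi\|$, and Assumption 2.2 holds with $\epsilon=1$. Chebyshev's inequality gives $\upsilon_n\to\mathbb E\psi''(c_1)>0$ in probability. In all three cases $\|A_n\|_\infty\lesssim1$ with high probability. It remains to check Assumption 2.1.

(a) Suppose $|A_n(i,j)|\le K/n$. Since $\|A_n\|_F\le K$, at most $4K^2/\rho^2$ eigenvalues exceed $\rho/2$ in absolute value. Their unit eigenvectors have entries at most $2K/(\rho\sqrt n)$. Let these eigenpairs form $VV^\top-UU^\top$, and let $B$ be the remainder. Each row of $B$ is an orthogonal projection of a row of $A_n$. It thus has $\ell_2$ norm at most $K/\sqrt n$, and $\ell_1$ norm at most $K$.

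(b) With high probability, all degrees are at most $2np_n$, so $\|A_n-\mathbb EA_n\|_\infty\le3\Theta$. The matrix Bernstein inequality [18] gives $\|A_n-\mathbb EA_n\|=O_P(\sqrt{\log n/(np_n)})=o_P(1)$. Take $K=\max(1,4\Theta)$, decompose $\mathbb EA_n$ as in (a), and add $A_n-\mathbb EA_n$ to $B$.

(c) Take $B=\theta(G/d-\mathbf{11}^\top/n)$, $K=\max(1,2\Theta)$, $\eta=1/8$ and $\rho_\Theta=\rho/K$.

In the three cases, $\alpha_n$ is at most of order $1/n$, $1/(np_n)$ and $1/d$ respectively. For the last claim, take $\eta\le\min(\eta',1/8)$. In case (c) with $d\ge n^{3/4+\eta'}$ and $\eta'<1/8$, the constant $\rho_\Theta$ is to be computed with this $\eta$, so it then depends on $\eta'$ as well. ∎

**Proof of Proposition 2.3.** Let $X$ be $T_n$ plus an independent standard Gaussian. Write $t_i=\tanh c_i$ and $b=n^{-1/4}w$. Up to a constant, the log-density of $n^{-1/4}X$ at $w$ is

$$
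n\big(\log\cosh b-b^2/2\big)+\sum_i\log(1+t_i\tanh b).
$$

In probability, $n^{-1/4}\sum_it_i-aG_n\to0$, $n^{-1/2}\sum_it_i^2\to a^2$ and $n^{-3/4}\sum_i|t_i|^3\to0$. So the log-density differs from $aG_nw-a^2w^2/2-w^4/12$ by $o_P(1)$, uniformly on compact sets.

It is also bounded above by $-c_0\min(w^2,w^4)+|w|\,|n^{-1/4}\sum_it_i|$ for a universal $c_0>0$. Dominated convergence gives the claim. Finally, $G_n\sim\mathrm N(0,1)$ for every $n$, and $\pi_n$ is not Gaussian for any value of $G_n$. ∎

## 5. Proof of main lemmas

### 5.1 Proof of Lemma 3.1

Let $\Gamma:=B+2\rho\mathbf I\succ0$ and $\tilde\psi_i(t):=\log\int e^{tz-\rho z^2}d\mu_i(z)$. Scalar functions act on vectors coordinatewise. The derivatives of $\tilde\psi_i$ are cumulants of a $[-1,1]$-valued variable, so they are uniformly bounded, and $0\le\tilde\psi_i''\le1$.

Gaussian integration gives $\nabla\mathcal L^0(h)=\mathbb E\tilde\psi'(\omega)$, where $\omega\in\mathbb R^n$ has density proportional to

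$$
\exp\Big(-\tfrac12(\omega-h)^\top\Gamma^{-1}(\omega-h)+\sum_i\tilde\psi_i(\omega_i)\Big).
$$

This law is invariant for the diffusion $d\omega=(h-\omega+\Gamma\tilde\psi'(\omega))\,dt+\sqrt{2\Gamma}\,d\mathsf B_t$. It is the only invariant law, because two solutions driven by the same noise contract at rate $1-3\rho$.

Let $(\xi_t)_{t\in\mathbb R}$ be the stationary solution of $d\xi=-\xi\,dt+\sqrt{2\Gamma}\,d\mathsf B_t$. The stationary version of $\omega$ solves

$$
\omega=h+\xi+\mathcal Kp,\qquad p:=\tilde\psi'(\omega),\qquad(\mathcal Kw)_t:=\int_0^\infty e^{-t'}\Gamma w_{t-t'}\,dt' .\tag{5.1}
$$

For paths, let $\|\cdot\|$ and $\|\cdot\|_\infty$ include a supremum over time. Then $\|\mathcal K\|\le3\rho\le1/4$ and $\|\mathcal K\|_\infty\le K+1$. For each realization of $\xi$, (5.1) is thus a contraction equation for the bounded continuous path $\omega-h-\xi$. By the implicit function theorem, its solution is smooth in $h$.

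Let $D$ denote multiplication by $\tilde\psi''(\omega)$, and let $\mathcal R:=\sum_{l\ge0}(\mathcal KD)^l$. Then $\|\mathcal Rw\|\le2\|w\|$. By the choice of $\rho$,

$$
\|\mathcal Rw\|_\infty\le\sum_{l\ge0}\min\big((K+1)^l\|w\|_\infty,(3\rho)^l\|w\|\big)\le2\|w\|_\infty^{1-\gamma}\|w\|^\gamma\le2n^{\gamma/2}\|w\|_\infty .\tag{5.2}
$$

For a finite index set $S$, let $\partial_S$ be the derivative in $h$ along the vectors $(v_i)_{i\in S}$. Differentiating (5.1) gives $\partial_{\{i\}}\omega=\mathcal Rv_i$ and $\partial_{\{i\}}p=D\mathcal Rv_i$. For $|S|\ge2$,

$$
\partial_S\omega=\mathcal R\mathcal Kf_S,\qquad\partial_Sp=D\,\partial_S\omega+f_S,\qquad f_S:=\sum_\pi\tilde\psi^{(|\pi|+1)}(\omega)\prod_{S'\in\pi}\partial_{S'}\omega ,
$$

where $\pi$ runs over the partitions of $S$ into at least two blocks.

The formula for $\partial_{\{i\}}p$ gives (a), since $\mathcal L^0$ is convex. For $|S|=2$ we have $\|\partial_Sp\|\lesssim\|\mathcal Rv_1\|_\infty\|\mathcal Rv_2\|$, and (5.2) gives (b). Induction on $|S|$, using (5.2), gives

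$$
\|\partial_S\omega\|_\infty+\|\partial_Sp\|_\infty\lesssim n^{\gamma(|S|-1/2)}\prod_{i\in S}\|v_i\|_\infty ,
$$

which implies (c). These bounds are deterministic, so we may differentiate $\nabla\mathcal L^0=\mathbb Ep_0$ under the expectation.

For $\mathcal L^{\rm MF}$, the gradient is the unique solution of $p=\psi'(h+Bp)$. This is (5.1) with $\xi=0$, $\mathcal K=B$ and $\psi$ in place of $\tilde\psi$. The same proof applies.

For (d), put $\alpha':=\alpha_n+n^{-1+2\gamma}$. Assumption 2.1 gives $|B_{ii}|+\sum_jB_{ij}^2\lesssim\alpha'$. Under $\nu_h$, the conditional mean of $\sigma_i$ given the other spins is $\psi_i'(h_i+(B\sigma)_i)+O(|B_{ii}|)$. By (a), $\mathrm{Var}((B\sigma)_i)\lesssim\alpha'$. Taylor expansion therefore gives

$$
\nabla\mathcal L^0=\psi'(h+B\nabla\mathcal L^0)+O(\alpha')
$$

in each coordinate. Since $p\mapsto\psi'(h+Bp)$ is a $\rho$-contraction in $\ell_2$, (d) follows. ∎

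### 5.2 Proof of Lemma 3.2

A semi-algebraic function has *complexity at most $d_0$* if its graph is described by at most $d_0$ polynomials of degree at most $d_0$. The coefficients are unrestricted. We need the following estimate.

**Lemma 5.1.** *Let $\mathcal Y\subset\mathbb R^k$ be a cube of side $2s$, let $\varphi:\mathcal Y\to\mathbb R$ be semi-algebraic of complexity at most $d_0$, and let $0<r<s$. For all $y\in\mathcal Y$ outside a set of relative measure $O_{k,d_0}(r/s)$, the ball $B(y,r)$ lies in $\mathcal Y$, the function $\varphi$ is $C^1$ on it, and $|\nabla\varphi|\le|\varphi|/r$ throughout it.*

We use four further scales:

$$
r:=s/M,\qquad R:=M^{11}n^{1/4}/\epsilon,\qquad\lambda_0:=M^4\delta,\qquad\kappa:=M^{-4}.
$$

They satisfy $\delta R\le M^{-8}$, $R/r=\ell^2$, $1/\ell<r$ and $\sqrt{\lambda_0}/r\le\kappa$. Write $J(x):=W(x)-y\cdot x-\min_{x'}(W(x')-y\cdot x')$.

*Step 1: Localization.* The function $f(y):=\max_x(y\cdot x-W(x))$ is convex. By (3.1), it is $O(\sqrt n)$-Lipschitz on bounded sets. Let $t=2ks$ and let $e_i$ be a coordinate vector. Integrating the second derivative of $f$ along lines parallel to $e_i$ gives

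$$
\mathbb E\big[f(y_0+te_i)+f(y_0-te_i)-2f(y_0)\big]\lesssim t^2\sqrt n/s_0 .
$$

By Markov's inequality, with probability $1-O(1/M)$ all $k$ of these second differences are at most $\Delta:=Mt^2\sqrt n/s_0$. Note that $\Delta=4k^2sR/M$.

Fix such a $y_0$, and let $x_0$ be a maximizer in the definition of $f(y_0)$. Since $x_0$ is a subgradient of $f$ at $y_0$, we have $f(y_0\pm te_i)\le f(y_0)\pm te_i\cdot x_0+\Delta$. Combining this with $W(x)\ge(y_0\pm te_i)\cdot x-f(y_0\pm te_i)$ gives

$$
W(x)-W(x_0)-y_0\cdot(x-x_0)\ge t\|x-x_0\|_\infty-\Delta .
$$

Hence, for every $y$ in the cube $\mathcal Y:=y_0+[-s,s]^k$,

$$
J(x)\ge\tfrac12s|x-x_0|\qquad\text{whenever }|x-x_0|\ge R .\tag{5.3}
$$

From now on, $y$ is uniform on $\mathcal Y$.

*Step 2: Typical tilts.* Let $\mathcal D$ be the closed ball of radius $2R$ about $x_0$. Let $\hat W$ and $\hat m$ be the Taylor polynomials of $W$ and $m$ at $x_0$, of degree $d$. Since $\delta R\le M^{-8}$, we can fix $d=d(\eta)$ so that they approximate $W$, $m$ and their first four derivatives within $n^{-10}$ on $\mathcal D$.

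Let $\hat x(y)$ be the lexicographically first minimizer of $\hat W(x)-y\cdot x$ on $\mathcal D$. By (5.3), $|\hat x(y)-x_0|<R$, and so $\nabla\hat W(\hat x(y))=y$. Put $H(y):=\nabla^2\hat W(\hat x(y))$.

For $I\subset[k]$ with complement $I'$, define the following, with the derivatives of $\hat m$ evaluated at $\hat x(y)$:

$$
S:=H_{I'I'}-H_{I'I}H_{II}^{-1}H_{II'},\qquad g:=\nabla_{I'}\hat m-H_{I'I}H_{II}^{-1}\nabla_I\hat m,\qquad v_1:=|\nabla_I\hat m|^2_{H_{II}^{-1}} .
$$

Set these to zero where $H$ is not positive definite.

By Bézout's theorem, $\hat W(x)-y\cdot x$ has at most $d^k$ non-degenerate critical points. List them lexicographically as $x_j(y)$, $1\le j\le d^k$, filling unused places with $\hat x(y)$. Let

$$
G_j(y):=\hat W(x_j)-\hat W(\hat x)-y\cdot(x_j-\hat x).
$$

Apply Lemma 5.1 to each of the following functions of $y$:

- the coordinates of $\hat x-x_0$ and of each $x_j$, and each $G_j$;
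- the principal minors of $H$;
- for every $I$, the function $v_1$ and the entries of $S^{1/2}$ and $g$.

By the Tarski–Seidenberg theorem, their number and complexity are bounded in terms of $k$ and $d$. So with probability $1-O(1/M)$, each such function $\varphi$ is $C^1$ and satisfies

$$
|\nabla\varphi|\le|\varphi|/r\qquad\text{on }\mathcal B:=B(y,r).\tag{5.4}
$$

Fix such a $y$. By Sard's theorem, we may also assume that all critical points of $\hat W(x)-y\cdot x$ are non-degenerate. Write $\hat x_*=\hat x(y)$, and let $\hat J(x):=\hat W(x)-\hat W(\hat x_*)-y\cdot(x-\hat x_*)$. Then $|J-\hat J|\le2n^{-10}$ on $\mathcal D$.

Differentiating $\nabla\hat W(\hat x(y'))=y'$ gives $H\,D\hat x=\mathbf I$ on $\mathcal B$. Thus $H\succ0$ there, and $\hat x$ is smooth. By (5.4), $\|H^{-1}\|\lesssim R/r=\ell^2$.

The function $y'\mapsto\max_{\mathcal D}(y'\cdot x-\hat W(x))$ has gradient $\hat x$ and Hessian $H^{-1}$ on $\mathcal B$. Evaluating it at $y+\xi$ shows that

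$$
\hat J(x)\ge\xi\cdot(x-\hat x_*)-O(\ell^2|\xi|^2)\qquad(x\in\mathcal D,\ |\xi|<r).
$$

Take $|\xi|=1/\ell$, and use (5.3) outside $\mathcal D$. This gives

$$
|x-\hat x_*|\lesssim\ell\,(1+J(x))\qquad\text{for all }x\in\mathbb R^k .\tag{5.5}
$$

Taking $|\xi|=n^{-5}$ shows that every zero of $J$ is within $n^{-4}$ of $\hat x_*$. On that ball, $\nabla^2W=(1+o(1))H(y)$ in the sense of quadratic forms. So $x_*$ is unique and non-degenerate. Moreover $|m(x_*)-\hat m(\hat x_*)|\lesssim n^{-4}$, and

$$
|\sqrt v-\sqrt{\hat v}|=o(\sqrt{1+\hat v}),\qquad\hat v:=|\nabla\hat m(\hat x_*)|^2_{H(y)^{-1}} .
$$

It therefore suffices to prove the lemma with $\hat x_*$, $\hat m(\hat x_*)$ and $\hat v$.

*Step 3: The soft coordinates.* Choose $I$ to maximize $\lambda_0^{-|I|}\det H_{II}(y)$, where the empty determinant is $1$. Adding an index to $I$, or removing one, shows that $S_{jj}\le\lambda_0$ and $(H_{II}^{-1})_{ii}\le1/\lambda_0$ at $y$. These diagonal entries are ratios of principal minors. By (5.4), on all of $\mathcal B$,

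$$
\|S\|\lesssim\lambda_0,\qquad\|H_{II}^{-1}\|\lesssim1/\lambda_0 .\tag{5.6}
$$

The coordinates in $I$ are the stiff ones and those in $I'$ are the soft ones. Either set may be empty.

For $\zeta\in\mathbb R^{I'}$ with $|\zeta|<r$, let $z$ be the soft part of $\hat x(y+(0,\zeta))$. The map $\zeta\mapsto z$ has Jacobian $S^{-1}\succ0$, so it is a diffeomorphism onto an open set $\mathcal Z$. For $z\in\mathcal Z$, let $\Xi(z):=\hat x(y+(0,\zeta))$, and put $\tilde J:=\hat J\circ\Xi$ and $\tilde m:=\hat m\circ\Xi$. Then

$$
\nabla\tilde J=\zeta,\qquad\nabla^2\tilde J=S,\qquad\nabla\tilde m=g .
$$

Regard the functions in (5.4) as functions of $z$. The chain rule and (5.6) give

$$
|\partial_a\varphi|\le\frac{|Sa|}{r}|\varphi|\lesssim\kappa\,|a|_S\,|\varphi|\qquad(a\in\mathbb R^{I'}).\tag{5.7}
$$

Let $a,b,e$ be unit eigenvectors of $S$ with eigenvalues $\lambda_a\le\lambda_b\le\lambda_e$. Apply the first inequality in (5.7) to the entries of $S^{1/2}$, which gives $\|\partial_aS^{1/2}\|\lesssim\lambda_a\sqrt{\lambda_0}/r\le\kappa\lambda_a$. Since $\partial_aS=(\partial_aS^{1/2})S^{1/2}+S^{1/2}\partial_aS^{1/2}$,

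$$
|D^3\tilde J[a,b,e]|=|b^\top(\partial_aS)e|\lesssim\kappa\lambda_a\sqrt{\lambda_e}\le\kappa\sqrt{\lambda_a\lambda_b\lambda_e}.
$$

Similarly, since $|g|\lesssim\sqrt{\lambda_0}\,|g|_{S^{-1}}$,

$$
|D^2\tilde m[a,b]|\le|\partial_ag|\le\lambda_a|g|/r\lesssim\kappa\sqrt{\lambda_a\lambda_b}\,|g|_{S^{-1}} .
$$

Both tensors are symmetric, so the ordering of the eigenvalues is no restriction. Expanding in an eigenbasis, we obtain for arbitrary vectors

$$
|D^3\tilde J[a,b,e]|\lesssim\kappa|a|_S|b|_S|e|_S,\qquad|D^2\tilde m[a,b]|\lesssim\kappa|a|_S|b|_S|g|_{S^{-1}} .\tag{5.8}
$$

Let a star denote the value at $\zeta=0$. Follow a ray $z_*+te$ with $|e|_{S_*}=1$ and $0\le t\le M$. As long as it stays in $\mathcal Z$, (5.8) and Grönwall's inequality give $S=(1+O(\kappa M))S_*$. Also $|\zeta|\lesssim M\sqrt{\lambda_0}\le\kappa Mr$, so that $|\zeta|<r/2$. The image of $\{|\zeta|\le r/2\}$ is compact in $\mathcal Z$, so the ray never leaves $\mathcal Z$.

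Integrating (5.7) and (5.8), we find that for $|z-z_*|_{S_*}\le M$,

$$
\tilde J(z)=\tfrac12|z-z_*|^2_{S_*}+O(M^{-1}),\qquad\tilde m(z)=\tilde m_*+g_*\cdot(z-z_*)+O\big(M^{-2}|g_*|_{S_*^{-1}}\big).\tag{5.9}
$$

On the same set, $\det H_{II}$ and $v_1$ equal their values at $z_*$ up to factors $1+O(M^{-3})$.

*Step 4: The stiff coordinates.* Let $e$ be a unit vector supported on $I$, and let $\lambda:=e^\top He\gtrsim\lambda_0$, with $H$ evaluated at $\Xi(z)$. The point $\Xi(z)$ minimizes $\hat J$ among the points of $\mathcal D$ with soft part $z$. So for $0<t\le R$,

$$
0\le\tfrac12\lambda t^2\pm\tfrac16t^3D^3\hat W[e,e,e]+O(\delta^2t^4).
$$

Choose $t=M^4\lambda^{-1/2}$, which is at most $R$. Since $\delta^2/\lambda^2\lesssim M^{-8}$, we get

$$
|D^3\hat W[e,e,e]|\lesssim M^{-4}\lambda^{3/2}.\tag{5.10}
$$

For $x=\Xi(z)+(w,0)$, introduce the coordinates

$$
Y=(Y_1,Y_2):=\big(H_{II}^{1/2}w,\ S_*^{1/2}(z-z_*)\big),
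$$

with $H_{II}$ again evaluated at $\Xi(z)$. Let $\mathcal T:=\{x:|Y|<M\}$. This is an open neighborhood of $\hat x_*$, and its closure lies in the interior of $\mathcal D$.

On that closure $|w|^2\lesssim M^2/\lambda_0$, so $\delta|w|^2\lesssim M^{-2}$. Taylor expansion in $w$, with (5.9) and (5.10), gives

$$
\hat J(x)=\tfrac12|Y|^2+O(M^{-1}),\qquad dx=(1+O(M^{-3}))\det H(y)^{-1/2}\,dY,\tag{5.11}
$$

$$
\hat m(x)-\hat m(\hat x_*)=\sqrt{v_{1*}}\;\vartheta(Y_2)\cdot Y_1+\big(S_*^{-1/2}g_*\big)\cdot Y_2+O\big(M^{-2}\sqrt{1+\hat v}\big).\tag{5.12}
$$

Here $\vartheta(Y_2)$ is the unit vector along $H_{II}^{-1/2}\nabla_I\hat m(\Xi(z))$, chosen arbitrarily if that vector vanishes. The block inverse formula gives $\hat v=v_{1*}+|g_*|^2_{S_*^{-1}}$.

*Step 5: There are no competing wells.* We claim that $\hat J>M^2/4$ on $\mathcal D\setminus\mathcal T$. Suppose not, and minimize $\hat J$ over this compact set. The minimizer is not on $\partial\mathcal T$, by (5.11). It is not on $\partial\mathcal D$ either, by (5.3). It is therefore a critical point $x_j\notin\mathcal T$ with $0\le G_j(y)\le M^2/4$.

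We have $\nabla G_j=\hat x-x_j$. Hence (5.4) gives $|x_j-\hat x_*|\le M^2/r$, and so $\delta^2|x_j-\hat x_*|^4\le M^{-18}$.

Parametrize the segment from $\hat x_*$ to $x_j$ by $t\in[0,1]$. Both endpoints are critical points. By Hermite interpolation, $\hat J=G_j(y)(3t^2-2t^3)+o(1)\le M^2/4+o(1)$ along the segment. But the segment crosses $\partial\mathcal T$, where $\hat J=M^2/2+o(1)$. This contradiction proves the claim.

*Step 6: Conclusion.* By Step 5 and (5.3), $J\ge M^2/5$ outside $\mathcal T$. By (3.2) and (5.5),

$$
\mathfrak a(x)/\mathfrak a(\hat x_*)=\exp\big(O(\beta_n)(1+J(x))\big)\qquad\text{for all }x .
$$

Using (5.5) once more,

$$
\int_{\mathcal T^c}\big(1+|x-\hat x_*|^2\big)\frac{\mathfrak a(x)}{\mathfrak a(\hat x_*)}e^{-J(x)}\,dx\le n^{O(1)}e^{-M^2/10}.
$$

The corresponding mass of $\mathcal T$ is bounded below, by (5.11) and $\det H(y)\lesssim1$. Since $m$ is $O(1)$-Lipschitz, the event $X\notin\mathcal T$ contributes negligibly to both assertions of the lemma.

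On $\mathcal T$, the density of $Y$ is proportional to $\exp(-|Y|^2/2+o(1)(1+|Y|^2))$. It therefore converges to the standard Gaussian density in $L^1$ with weight $1+|Y|^2$. Together with (5.5), this gives $\mathbb E|X-\hat x_*|\lesssim\ell$.

For standard Gaussian $Y$, the variable $\vartheta(Y_2)\cdot Y_1$ is standard Gaussian and independent of $Y_2$. So the main term of (5.12) has law exactly $\mathrm N(0,\hat v)$. That term is also bounded by $\sqrt{\hat v}\,|Y|$. The weighted $L^1$ convergence now gives the claimed bound on $d_2$. ∎

## 6. Appendix: Proof of Lemma 5.1

The estimate is of a type familiar in tame geometry [19], and we include a proof. We use three standard facts [5]:

- First-order definitions preserve semi-algebraicity, with bounds on the complexity.
- A semi-algebraic function is $C^1$ outside a closed semi-algebraic set of measure zero.
- A semi-algebraic set of bounded complexity meets each line in a bounded number of points and intervals.

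*One variable.* Suppose that $\varphi$ is $C^1$ and $|\varphi'|>\Lambda|\varphi|$ on an interval of length $L$. We show that $L\lesssim1/\Lambda$.

The graph of $\varphi$ lies in the zero set of a nonzero polynomial $\sum_jp_j(t)z^j$ of bounded degree. Being strictly monotone, $\varphi$ has at most one zero. Remove that zero, and the real parts of the complex roots of all nonzero $p_j$. Let $I_0$ be the middle third of a longest remaining interval. Then $|I_0|\gtrsim L$, and each nonzero $|p_j|$ varies by a bounded factor on $I_0$.

For each $t\in I_0$, the sum $\sum_jp_j(t)\varphi(t)^j$ vanishes, so its two largest terms are comparable in absolute value. Thus $\log|\varphi(t)|$ lies within $O(1)$ of one of boundedly many constants. But the image of $I_0$ under $\log|\varphi|$ is an interval of length at least $\Lambda|I_0|$. Hence $\Lambda L\lesssim1$.

*Several variables.* Let $\mathcal N\subset\mathcal Y$ consist of three kinds of points: those on $\partial\mathcal Y$, those near which $\varphi$ is not $C^1$, and those where $|\partial_i\varphi|>|\varphi|/(kr)$ for some $i$. This set is semi-algebraic of bounded complexity. By the one-variable bound and Fubini's theorem, its measure is $O(rs^{k-1})$.

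Thickening $\mathcal N$ by $[-r,r]e_i$ keeps its complexity bounded. It adds $O(r)$ to the length on each line parallel to $e_i$, and hence adds $O(rs^{k-1})$ to the measure. After doing this for $i=1,\dots,k$, we see that the $r$-neighborhood of $\mathcal N$ has measure $O(rs^{k-1})$. Every $y\in\mathcal Y$ outside this neighborhood has the required properties. ∎
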